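\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\begin{document}

\title[Level Sets, Supramenability and the Macaev Norm]{A Note on Level Sets, Supramenability and the Macaev Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voiculescu's theorem that a finitely generated group which is parabolic with respect to the Macaev norm is supramenable. The invariant measures are obtained directly, by counting points in level sets, and the only estimate needed is the rearrangement inequality. Neither Tarski's theorem nor an embedding of a free group is used, and the proof applies unchanged to group actions. By a separate argument we also show that the parabolicity condition is equivalent to subexponential growth.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A group $G$ is supramenable, in the sense of J.~M. Rosenblatt \cite{8}, if every nonempty $A \subset G$ has measure $1$ for some left-invariant finitely additive measure, defined on all subsets of $G$ and with values in $[0,\infty]$. D.-V. Voiculescu proved in \cite{10} that a finitely generated group is supramenable as soon as there are finitely supported functions on it, equal to $1$ at the identity, whose gradients are arbitrarily small in the Macaev norm. This parabolicity condition comes from perturbation theory, where it expresses the vanishing of the invariant $k_{\infty}^-$ for the regular representation. It is related to the entropy of random walks \cite{9}, and R.~Okayasu \cite{6}, \cite{7} has compared $k_{\infty}^-$ with topological entropy and with growth.

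The proof in \cite{10}, which is the only one we have found (see also the survey \cite{11}), is indirect. Its main input is the theorem of Kellerhals--Monod--R{\o}rdam \cite{1}, itself based on Tarski's theorem on paradoxical sets, that a non-supramenable group receives a Lipschitz injection from the free group ${\mathbb F}_2$. The functions are pulled back to ${\mathbb F}_2$, where they are tested against a flow lying in the dual of the Macaev space.

In this note we construct the measures instead. We count points in a level set of the function, divide by the number of points of $A$ in that level set, and average over the levels. The $k$-th highest point of $A$ is counted only at levels where the denominator is at least $k$, and this produces exactly the weight $1/k$ of the Macaev norm. Limits of normalized counting measures go back, in this context, to Rosenblatt's proof that subexponential growth implies supramenability \cite{8}, and integration over level sets is a familiar device of I.~Namioka \cite{5}.

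Section~\ref{sec2} contains the whole proof. In Section~\ref{sec3} we state the result in terms of operators and give a quantitative form. Section~\ref{sec4} is a complement, not needed for the main result, in which we answer the question about growth raised in \cite{10} and \cite{11}.

\section{A direct proof of the main result}
\label{sec2}

For a set $X$, let ${\mathcal F}(X)$ be the space of finitely supported functions $u: X \to {\mathbb R}$, and let $u^*(1) \ge u^*(2) \ge \dots$ be the values of $|u|$ in decreasing order. The Macaev norm is $|u|_{\infty}^- = \sum_{k \ge 1} u^*(k)/k$. By the rearrangement inequality,
\begin{equation}
\label{eq1}
|u|_{\infty}^- = \max \Big\{ \sum_{k=1}^N \frac{|u(x_k)|}{k} \ \Big|\ x_1,\dots,x_N \in X \text{ distinct} \Big\}.
\end{equation}
We write $\#E$ for the cardinality of $E$. A \emph{measure} will always be finitely additive, defined on all subsets, with values in $[0,\infty]$.

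Let $G$ be a group with a finite generating set $K$. We put $(\alpha(g)f)(x) = f(xg)$ and
\[
c(G,K) = \inf\Big\{ \max_{g \in K} |\alpha(g)f-f|_{\infty}^- \ \Big|\ f \in {\mathcal F}(G),\ f(e) = 1\Big\}.
\]

\bigskip
\noindent
{\bf Theorem 2.1} (Voiculescu \cite{10}){\bf .} {\em
If $c(G,K) = 0$, then $G$ is supramenable. Equivalently, $c(G,K) > 0$ for every non-supramenable $G$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Let $\emptyset \ne A \subset G$. Since inversion exchanges left and right, it is enough to find a right-invariant measure $\mu$ with $\mu(A) = 1$. Replacing $A$ by a right translate, we may assume $e \in A$.

\medskip
\noindent
{\em Step 1: counting in level sets.} Let $f \in {\mathcal F}(G)$ with $f(e) = 1$. For $0 < t < 1$ the set $E_t = \{x \mid f(x) > t\}$ is finite and contains $e$, so that
\[
m_f(B) = \int_0^1 \frac{\#(B \cap E_t)}{\#(A \cap E_t)}\,dt
\]
defines a measure on $G$ with $m_f(A) = 1$. We claim that
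\begin{equation}
\label{eq2}
m_f(B) \le m_f(Bg) + |\alpha(g)f-f|_{\infty}^- \qquad (B \subset A,\ g \in G).
\end{equation}
List the points of $A$ where $f > 0$ as $x_1,\dots,x_N$, with $f(x_1) \ge \dots \ge f(x_N)$, and let $I_k = \{t \mid f(x_kg) \le t < f(x_k)\}$. If $x \in B \cap E_t$, then either $xg \in Bg \cap E_t$, or $x = x_k$ for some $k$ with $t \in I_k$. Hence
\[
\#(B \cap E_t) \le \#(Bg \cap E_t) + \sum_{k=1}^N \chi_{I_k}(t).
\]
When $t \in I_k$, the set $A \cap E_t$ contains $x_1,\dots,x_k$. So, dividing by $\#(A \cap E_t)$ and integrating, we get
\[
m_f(B) \le m_f(Bg) + \sum_{k=1}^N \frac{|f(x_kg)-f(x_k)|}{k},
\]
and \eqref{eq2} follows from \eqref{eq1}.

\medskip
\noindent
{\em Step 2: a limit.} Choose $f_n \in {\mathcal F}(G)$ with $f_n(e) = 1$ and $|\alpha(g)f_n-f_n|_{\infty}^- \to 0$ for $g \in K$. Since $\alpha$ is an isometric representation, the $g$ for which this convergence holds form a subgroup, so it holds for all $g \in G$. Let $m(B) \in [0,\infty]$ be the limit of $m_{f_n}(B)$ along a fixed free ultrafilter. Then $m$ is a measure, $m(A) = 1$, and \eqref{eq2} gives
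\begin{equation}
\label{eq3}
m(B) \le m(Bg) \qquad (B \subset A,\ g \in G).
\end{equation}

\medskip
\noindent
{\em Step 3: invariance.} We take the infimum of the translates of $m$, given by the usual lattice formula: for $B \subset G$,
\[
\mu(B) = \inf\Big\{ \sum_{i=1}^r m(B_ig_i) \ \Big|\ r \ge 1,\ B = B_1 \sqcup \dots \sqcup B_r,\ g_i \in G \Big\}.
\]
This is right-invariant by its definition. Let $B,C$ be disjoint. Joining a partition of $B$ to one of $C$ gives $\mu(B \cup C) \le \mu(B) + \mu(C)$. Intersecting a partition of $B \cup C$ with $B$ and with $C$, and using the additivity of $m$, gives the reverse inequality. Thus $\mu$ is a measure. Finally $\mu(A) \le m(A) = 1$, while for any partition of $A$ we have $\sum_i m(B_ig_i) \ge \sum_i m(B_i) = 1$ by \eqref{eq3}. Hence $\mu(A) = 1$.\qed

\bigskip
Finite generation served only to pass from $K$ to $G$, and we never used that $G$ acts freely on itself. With $e$ replaced by a base point, and with an ultrafilter containing the tails of the index set, the same three steps therefore prove the following.

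\bigskip
\noindent
{\bf Theorem 2.2.} {\em
Let an arbitrary group $G$ act on the right on a set $X$, and let $x_0 \in X$. Suppose there is a net $f_i \in {\mathcal F}(X)$ with $f_i(x_0) = 1$ and $|\alpha(g)f_i - f_i|_{\infty}^- \to 0$ for each $g \in G$. Then for every $A \subset X$ which meets the orbit of $x_0$ there is an invariant measure $\mu$ on $X$ with $\mu(A) = 1$.
}

\section{Operators and other forms of the result}
\label{sec3}

For a finite rank operator on Hilbert space, $|\ |_{\infty}^-$ denotes the Macaev norm of the sequence of singular values. If $\lambda$ is the left regular representation of $G$, Voiculescu's invariant is
\[
k_{\infty}^-(\lambda(K)) = \liminf_{T}\, \max_{g \in K} \big|[\lambda(g),T]\big|_{\infty}^-,
\]
where $T$ runs over the finite rank positive contractions on $\ell^2(G)$ with their natural order. It is known that $k_{\infty}^-(\lambda(K)) = 0$ if and only if $c(G,K) = 0$ (see \cite[Section~3]{10} and the references there). With this translation, which is not used in any of our proofs, Theorem~2.1 says that $G$ is supramenable whenever $\lambda(K)$ has a quasicentral approximate unit relative to the Macaev ideal.

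\bigskip
\noindent
{\bf Remark 3.1.} Step~1 by itself rules out paradoxical sets, with an explicit constant. Suppose a nonempty set $A$ has two finite partitions $(B_i)$ and $(C_j)$ such that certain translates $B_ig_i$, $C_jh_j$ are pairwise disjoint subsets of $A$. After a left translation we may assume $e \in A$. Adding up \eqref{eq2} over all the pieces gives
\[
2 \le 1 + \sum_i |\alpha(g_i)f-f|_{\infty}^- + \sum_j |\alpha(h_j)f-f|_{\infty}^-
\]
whenever $f \in {\mathcal F}(G)$ and $f(e) = 1$. Hence $c(G,K) \ge 1/L$, where $L$ is the sum of the word lengths of the $g_i$ and $h_j$.

\section{Growth of groups}
\label{sec4}

In \cite[Remark~3.1]{10} and \cite[Section~9]{11} it is asked whether the vanishing of $c(G,K)$ amounts to subexponential growth. That subexponential growth is sufficient is recorded in \cite{11}, and we repeat the easy argument. The proof of the converse is suggested by R.~Lyons's construction of exponentially decaying flows on groups of exponential growth (\cite{3}, see also \cite{4}). A random geodesic will take the place of his spanning tree.

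\bigskip
\noindent
{\bf Proposition 4.1.} {\em
We have $c(G,K) = 0$ if and only if $G$ has subexponential growth.
}

\bigskip
\noindent
{\bf {\em Proof.}} Adding inverses to $K$ does not change $c(G,K)$, so let $K = K^{-1}$. Let $\ell$ be the word length, $S_n = \{x \mid \ell(x) = n\}$, $s_n = \#S_n$ and $b_n = s_0 + \dots + s_n$.

If the growth is subexponential, take $f_n = (1-\ell/n)_+$. For $g \in K$ the function $\alpha(g)f_n - f_n$ is at most $1/n$ in absolute value and vanishes where $\ell > n$. Its Macaev norm is therefore at most $(1+\log b_n)/n$, which tends to $0$.

If the growth is exponential, fix $0 < q < 1$ so that the sequence $q^ns_n$ is unbounded. There are arbitrarily large $N$ for which $q^Ns_N$ exceeds all earlier terms, and then
\[
s_{N-n} \le q^n s_N \qquad (0 \le n \le N).
\]
Given $f \in {\mathcal F}(G)$ with $f(e) = 1$, choose such an $N$ with $f = 0$ on $S_N$, and put $D(x) = \sum_{g \in K} |f(xg)-f(x)|$. For each $y \in S_N$ fix a geodesic $e = y_0,y_1,\dots,y_N = y$ with $y_{n+1} \in y_nK$. Then
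\[
1 = f(e) - f(y) \le \sum_{n < N} D(y_n).
\]
Now let $y$ be uniformly distributed on $S_N$. Since $y_n = x$ forces $y \in xS_{N-n}$, the point $y_n$ takes any given value with probability at most $q^n$. With $r_n = \lceil q^{-n} \rceil$, it follows that
\[
{\mathbb E}\,D(y_n) \le D^*(r_n) + q^n\sum_{k \le r_n} \big(D^*(k)-D^*(r_n)\big) \le q^n \sum_{k \le r_n} D^*(k).
\]
If $k \le r_n$ then $q^n \le 2/k$, so for fixed $k$ these $q^n$ add up to at most $2/((1-q)k)$. Summing over $n$, we obtain
\[
1 \le \frac{2}{1-q}\,|D|_{\infty}^- \le \frac{2\,\#K}{1-q}\, \max_{g \in K} |\alpha(g)f-f|_{\infty}^-.
\]
Thus $c(G,K) \ge (1-q)/(2\,\#K) > 0$.\qed

\bigskip
\noindent
{\bf Remark 4.1.} Together with Rosenblatt's theorem that groups of subexponential growth are supramenable (\cite{8}, see also \cite[Theorem~66]{2}), Proposition~4.1 gives a second proof of Theorem~2.1. It also shows that the converse of Theorem~2.1, asked about in \cite{10}, is the same as Rosenblatt's problem of whether every finitely generated supramenable group has subexponential growth. We do not address that problem here.

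\end{document}
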